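\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\bfX}{{\bf X}}
\newcommand{\bfY}{{\bf Y}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ep}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{defn}[thm]{{\sc Definition}}
\theoremstyle{definition}
\newtheorem{rems}[thm]{{\sc Remarks}}
\numberwithin{equation}{section}

\newenvironment{Dem}[1][Proof]{\par\smallskip\noindent{\sc #1 --}\ }{\hfill$\rhd$\par\medskip}

\title[Flows driven by arbitrarily rough paths]{Flows driven by arbitrarily rough paths:\\ an exact criterion on Lie brackets}
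\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Bailleul's well-posedness theorem for flows on a Banach space to rough paths with any log-convex modulus of continuity $\sigma$, and we determine for which systems of smooth vector fields it holds. When $\sigma(h)$ is bounded by a negative power of $|\log h|$, a given system generates a smooth flow for every $\sigma$-rough path if and only if its brackets of length $n$ are $O\big(\sup_h h/\sigma(h)^n\big)$ in every $\mcC^r$ norm. For the other moduli the same quantities give the exact critical size of the drivers. Every continuous path lifts to a rough path of this kind. For H\"older $p$-rough paths, we replace the $\gamma>p$ derivatives required of the vector fields by at most two derivatives of their brackets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lyons' theory of rough paths \cite{Lyons} balances the roughness of a signal against the smoothness of the vector fields it drives. In Bailleul's formulation \cite{Bailleul}, the unknown of the equation
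\begin{equation}
\label{EqRDE}
d\varphi = V\,dt+\F\,\bfX(dt),\qquad \F=(V_1,\dots,V_\ell),
\end{equation}
is a flow of maps of a Banach space $E$. The main theorem of that work concerns a H\"older weak geometric $p$-rough path $\bfX$, with $p\geq 2$. If the $V_i$ are $\gamma$-Lipschitz for some $\gamma>p$, and $V$ is $(1+\rho)$-Lipschitz for some $\rho>\frac{p-[p]}{p}$, then there is a unique solution flow, made of bi-Lipschitz homeomorphisms, and it depends continuously on $\bfX$.

Davie's examples \cite{Davie} show that $\gamma$ cannot be taken below $p$ for all vector fields at once; the case $\gamma=p$ is treated in \cite{Davie,FV}. Brault and Lejay \cite{BL} generalized the construction of the flow, and the assumption on the drift was relaxed in \cite{RS,GLN}. All these results need the driver to have finite $p$-variation for some $p$. They are sharp only in the sense that a larger class of vector fields contains a counterexample. On the other hand, commuting vector fields can be driven by any continuous path \cite{Doss,Sussmann}, and a nilpotent system only sees finitely many iterated integrals \cite{Yamato}. We know of no published result which says how rough a driver a \emph{given} system can bear.

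\smallskip

We answer this question. Let $\sigma$ be a modulus of continuity with $\log\sigma(h)$ convex in $\log h$. It may tend to $0$ as slowly as we wish. A $\sigma$-rough path comes with iterated integrals of all orders, the $n$-th one being of size about $\sigma(t-s)^n$; for $\sigma(h)=h^{1/p}$ one finds the usual notion. Let $B_{n,r}$ be the largest $\mcC^r$ norm of an iterated bracket of length $n$ of the $V_i$, and set
$$
M_n=\sup_{0<h\leq 1}\frac{h}{\sigma(h)^n}.
$$
Our results are the following.
\begin{itemize}
\item Suppose $\sigma(h)=O\big(|\log h|^{-\varepsilon}\big)$ for some $\varepsilon>0$. A system $\F$ of smooth vector fields generates a smooth flow for every $\sigma$-rough path \emph{if and only if}
$$
\sup_n\,\frac{B_{n,r}}{M_n}<\infty\quad\textrm{for every } r.
$$
The whole conclusion of Bailleul's theorem then holds, for any bounded Lipschitz drift (theorem \ref{ThmMain}).
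\item For every $\sigma$, a root test on $B_{n,r}/M_n$ gives the exact factor by which the drivers can be dilated (corollary \ref{CorRadius}). At that critical size, and for moduli rougher than all powers of the logarithm, the above condition remains necessary but may fail to be sufficient (section \ref{SectionShear}). We give no substitute for it in that one case.
\item For H\"older $p$-rough paths it is enough that the brackets of length at most $[p]$ have two derivatives, and less for the longest ones. This statement contains Bailleul's theorem (theorem \ref{ThmFinite}).
\item Every continuous path is the first level of a $\sigma$-rough path, for a suitable $\sigma$. Our solution map is the only continuous extension of the classical one (section \ref{SectionLifts}).
\end{itemize}

We follow the strategy of \cite{Bailleul}: an ordinary differential equation provides an approximate flow, which is then sewn. Here that equation involves more and more brackets as the time step decreases. Two estimates make this possible. The first controls compositions of maps that tend to the identity at no prescribed rate (section \ref{SectionFlows}). The second compares the flows of two controls with constants that do not depend on the number of brackets (section \ref{SectionCompare}).

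Several tools are borrowed. Sewing under a Dini condition goes back to \cite{FdlPM}. We differentiate flows as in the chronological calculus \cite{AG}; see \cite{BLM} for error estimates at a fixed order. Truncating a divergent expansion at an order that depends on the step is a classical device \cite{BG}, and $M_n$ is attached to $\sigma$ as a weight sequence is to a weight function \cite{Komatsu}. Series with infinite radius of convergence were introduced in this subject in \cite{CL}, and drivers that act through a single bracket appear in \cite{FO}.

\bigskip

We use the following notations.
\begin{itemize}
\item Times range over $[0,1]$, and $h$ stands for $t-s$ whenever $s\leq t$ are given.
\item $\|f\|_r$ is the largest of the supremum norms of $f,Df,\dots,D^rf$, with associated spaces $\mcC^r_b$ and $\mcC^\infty_b$. We set $\|f\|_\Lip=\|f\|_\infty+\Lip(f)$.
\item $[U,W]=DW\,U-DU\,W$, and $\Phi_*W=(D\Phi\,W)\circ\Phi^{-1}$. Iterated brackets may have any arrangement of parentheses; those of length $1$ are the $V_i$.
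\item If $\|A-\Id\|_r$ and $\|A'-\Id\|_r$ are at most $K$, the chain rule gives, with $C=C(r,K)$,
\begin{equation}
\label{EqComp}
\|f\circ A\|_r\leq C\|f\|_r,\qquad \|f\circ A-f\circ A'\|_r\leq C\|f\|_{r+1}\|A-A'\|_r.
\end{equation}
By Gronwall's lemma, if $r\geq1$ and $\int_0^1\|U_u\|_r\,du\leq\ep\leq K$, the flow of $U$ and its inverse are within $C\ep$ of $\Id$ in $\|\cdot\|_r$.
\item The constant $C$ may change from line to line. It depends on a driver only through an upper bound on its norm.
\end{itemize}

\section{Sewing approximate flows with a Dini defect}
\label{SectionFlows}

A \emph{flow} is a family of maps $(\varphi_{ts})_{s\leq t}$ of $E$ with $\varphi_{ss}=\Id$ and $\varphi_{ts}=\varphi_{tu}\circ\varphi_{us}$. Let $\mu$ be any family of maps with $\mu_{ss}=\Id$. For a partition $\pi=\{t_i\}$ of $[s,t]$, of mesh $|\pi|$, let $\mu_\pi$ be the composition of the $\mu_{t_{i+1}t_i}$. We write $\mu^n_{ts}$ for $\mu_\pi$ when $\pi$ is cut on $[s,t]$ by the grid $2^{-n}\ZZ$, and we set
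$$
\Delta\mu_{tus}=\mu_{tu}\circ\mu_{us}-\mu_{ts}.
$$
If $\varphi$ is a flow of $L$-Lipschitz maps, a telescopic sum gives
\begin{equation}
\label{EqTelescope}
\|\varphi_{ts}-\mu_\pi\|_\infty\leq L\sum_i\big\|\varphi_{t_{i+1}t_i}-\mu_{t_{i+1}t_i}\big\|_\infty.
\end{equation}
In particular, \emph{no other flow is uniformly within $o(h)$ of a uniformly Lipschitz flow}. In this section $\theta$ is a non-decreasing function such that
$$
\Theta(h):=\sum_{n\geq 0,\ 2^{-n}<2h}2^n\theta(2^{-n})<\infty.
$$

\begin{thm}[Sewing lemma]
\label{ThmSewing}
Suppose that $\|\Delta\mu_{tus}\|_\infty\leq\theta(h)$, and that all the maps $\mu^n_{ts}$ with $n\geq n_0$ are $L$-Lipschitz. Then $\mu^n_{ts}$ converges uniformly to a flow $\varphi$ of $L$-Lipschitz maps, and $\|\varphi_{ts}-\mu_{ts}\|_\infty\leq CLh\,\Theta(h)$ for $h\leq 2^{-n_0}$.
\end{thm}

\begin{Dem}
One goes from $\mu^n_{ts}$ to $\mu^{n+1}_{ts}$ by splitting at most $2^nh+2$ intervals. Splitting them in chronological order gives
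$$
\|\mu^{n+1}_{ts}-\mu^n_{ts}\|_\infty\leq L(2^nh+2)\,\theta(2^{-n}).
$$
Likewise $\|\mu^n_{tu}\circ\mu^n_{us}-\mu^n_{ts}\|_\infty\leq L\theta(2^{-n})$, so the limit exists and is a flow. If $2^{-k-1}<h\leq 2^{-k}$, then $\mu^k_{ts}$ has at most two factors, so it is within $\theta(2^{-k})$ of $\mu_{ts}$. It remains to sum over $n\geq k$.
\end{Dem}

The Lipschitz assumption can be checked on short intervals, since $\mu^n_{ts}$ factorizes at the points of $2^{-n_0}\ZZ$. We give two ways of doing so. The first requires no rate of convergence of $\mu_{ts}$ to the identity. The second is a variant of the arguments of \cite{Bailleul,BL}, and is used only in section \ref{SectionFinite}.

\begin{prop}[Uniform controls]
\label{PropControls}
\hfill
\begin{enumerate}
\item Let $r\geq 1$. Suppose $\|\mu_{ts}-\Id\|_{r+2}\leq\ep(h)$, with $\ep$ non-decreasing and $\ep(0+)=0$, and $\|\Delta\mu_{tus}\|_{r+1}\leq\theta(h)$. Then there is $\tau>0$ such that $\|\mu^n_{ts}-\Id\|_r\leq C\big(\ep(h)+h\big)$ for $h\leq\tau$ and all $n$.
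\item Let $0<\alpha<1<a$. Suppose $\|\mu_{ts}-\Id\|_1\leq Ch^\alpha$, $\|\Delta\mu_{tus}\|_1\leq Ch^a$, and
$$
|D\mu_{ts}(x)-D\mu_{ts}(y)|\leq C\big(h^\alpha|x-y|+h^a\big).
$$
Let $\nu_{ts}=\mu_{ts}+hV$, with $V$ bounded and Lipschitz. Then there is $\tau>0$ such that $\|\nu^n_{ts}-\Id\|_\Lip\leq Ch^\alpha$ for $h\leq\tau$ and all $n$.
\end{enumerate}
\end{prop}

\begin{Dem}
In both cases we may assume that $s,t\in2^{-n}\ZZ$, as the general case adds at most two factors. All intervals below have length at most $\tau$.

\smallskip

\textbf{(1)} Call a partition a \emph{chain} if the lengths of its successive intervals are strictly increasing powers of $2$. We claim that
\begin{equation}
\label{EqChain}
\|\mu_\pi-\mu_{ts}\|_{r+1}\leq Ah\quad\textrm{for every chain $\pi$ of $[s,t]$.}
\end{equation}
Argue by induction on the number of intervals. If $[u,t]$ is the last one, then $u-s<h/2$. Since $\theta(h)\leq Ch$, inequality \eqref{EqComp} with $f=\mu_{tu}-\Id$ bounds the left hand side by $\big(1+C\ep(\tau)\big)Ah/2+Ch$. This is at most $Ah$ if we take $A$ large and then $\tau$ small.

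Now set $t_i=s+i2^{-n}$, with $t_m=t$. Let $G_i$ be the composition of $\mu$ along the chain of $[t_i,t]$ given by the binary expansion of $t-t_i$, with $G_m=\Id$. Then
$$
\mu^n_{ts}-G_0=\sum_{i<m}\big(G_{i+1}\circ\mu_{t_{i+1}t_i}-G_i\big)\circ\mu^n_{t_is}.
$$
One goes from $G_{i+1}\circ\mu_{t_{i+1}t_i}$ to $G_i$ as one propagates a carry: merge the first two intervals as long as they have equal lengths. At each step the intervals that follow the merged pair form a chain. By \eqref{EqChain} and \eqref{EqComp}, a merge that creates an interval of length $2^{-j}$ therefore costs at most $C\theta(2^{-j})$ in $\|\cdot\|_r$. It occurs only if $t-t_i$ is a multiple of $2^{-j}$, hence for at most $2^jh$ values of $i$.

By induction on $m$ we may assume that $\|\mu^n_{t_is}-\Id\|_r\leq 1$ for $i<m$. Then $\|\mu^n_{ts}-G_0\|_r\leq Ch\Theta(h)$, and so $\|\mu^n_{ts}-\Id\|_r\leq\ep(h)+Ch$. This is at most $1$ for $\tau$ small, which closes the induction.

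\smallskip

\textbf{(2)} Set $R_{ts}=\nu^n_{ts}-\mu_{ts}$, $A=1+\|V\|_\Lip$, and fix $0<\alpha'<\min(\alpha,a-1)$. We show that $\|R_{ts}\|_\Lip\leq Ah(1+h^{\alpha'})$, by induction on the number of cells of the grid in $[s,t]$. The case of one cell is clear. Otherwise pick a grid point $u$ with $u-s$ and $t-u$ at most $2h/3$. With $f=\mu_{tu}-\Id$,
$$
R_{ts}=R_{tu}\circ\nu^n_{us}+R_{us}+\big(f\circ(\mu_{us}+R_{us})-f\circ\mu_{us}\big)+\Delta\mu_{tus}.
$$
For $y\in E$, the map $f(\cdot+y)-f$ has Lipschitz constant at most $C(h^\alpha|y|+h^a)$. So the third term has norm at most $C\big(h^\alpha\|R_{us}\|_\Lip+h^a\big)$, and
\begin{align*}
\|R_{ts}\|_\Lip&\leq(1+Ch^\alpha)\big(\|R_{tu}\|_\Lip+\|R_{us}\|_\Lip\big)+Ch^a\\
&\leq Ah\big(1+(2h/3)^{\alpha'}+Ch^\alpha+Ch^{a-1}\big).
\end{align*}
This is at most $Ah(1+h^{\alpha'})$ for $\tau$ small.
\end{Dem}

\section{Flows driven by $\sigma$-rough paths}
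\label{SectionMain}

\subsection{An algebraic prelude: lengths in the group of Lie series}

We work in the algebra of formal tensor series over $\RR^\ell$; see \cite{Reutenauer} for the algebraic facts. The component of degree $n$ of $\bfa$ is $\bfa^n$, the projection on degrees at most $N$ is $\pi_N$, and the dilation $\delta_z$ multiplies $\bfa^n$ by $z^n$. Let $\g_n$ be the span of the iterated brackets $w$ of length $n$ of the basis vectors $e_1,\dots,e_\ell$. Set $\g=\prod_n\g_n$, $\g_{\leq N}=\pi_N\g$, and $G=\exp\g$. For $\bfa\in\g$ and $\lambda>0$, define
$$
|\bfa^n|=\inf\Big\{\sum_w|x_w|\,;\,\bfa^n=\sum_wx_ww\Big\},\qquad |\bfa|_\lambda=\sum_n\lambda^n|\bfa^n|.
$$
Then $|[\bfa,\bfb]|_\lambda\leq|\bfa|_\lambda|\bfb|_\lambda$. We also denote by $\F$ the Lie morphism that sends $e_i$ to $V_i$. The norm is chosen so that $\|\F(\bfa^n)\|_r\leq B_{n,r}|\bfa^n|$.

A \textbf{control} is a map $c:[0,1]\to\g$ with integrable components. Its \emph{development} is the solution $g_u\in G$ of $\dot g_u=g_uc_u$ with $g_0=1$, and its \emph{endpoint} is $g_1$. Set
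$$
L_\lambda(c)=\int_0^1|c_u|_\lambda\,du,\qquad d_\lambda(g)=\inf\big\{L_\lambda(c)\,;\,c\textrm{ has endpoint }g\big\}.
$$
Concatenating and reversing controls shows that $d_\lambda(gg')\leq d_\lambda(g)+d_\lambda(g')$ and $d_\lambda(g^{-1})=d_\lambda(g)$. The derivative of $g_u^{-1}\bfa g_u$ is $[g_u^{-1}\bfa g_u,c_u]$, so Gronwall's lemma gives
\begin{equation}
\label{EqAd}
|g^{-1}\bfa g|_\lambda\leq e^{d_\lambda(g)}|\bfa|_\lambda.
\end{equation}

Each $g\in G$ is the endpoint of its \textbf{radial control}
$$
\rho_z(g)=(\delta_zg)^{-1}\partial_z\delta_zg,\qquad 0\leq z\leq1.
$$
Note that $\pi_N\rho_z(g)$ is a polynomial in $z$ and $\pi_Ng$. If $g$ is the endpoint of $c$, then $\delta_zg$ is the endpoint of $\delta_zc$, and Duhamel's formula reads
\begin{equation}
\label{EqDuhamel}
\rho_z(g)=\int_0^1\delta_z(g_u^{-1}g)^{-1}\,(\partial_z\delta_zc_u)\,\delta_z(g_u^{-1}g)\,du.
\end{equation}
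Since $\int_0^1|\partial_z\delta_z\bfa|_\lambda\,dz=|\bfa|_\lambda$, it follows that
\begin{equation}
\label{EqRadial}
L_\lambda\big(\rho(g)\big)\leq d_\lambda(g)\,e^{d_\lambda(g)}.
\end{equation}

Let us compare $d_\lambda$ with the usual norms. Write $\|g^n\|$ for the $\ell^1$ norm in the basis of words, and $\|g\|_{(\lambda)}=\sum_{n\geq1}\lambda^n\|g^n\|$. On $\g_n$ one has $|\bfa|\leq\|\bfa\|\leq2^n|\bfa|$, the first inequality by the Dynkin--Specht--Wever lemma. Also $\|g^{-1}\|_{(\lambda)}=\|g\|_{(\lambda)}$, as inversion reverses words up to sign. Gronwall's lemma and the radial control then give, respectively,
\begin{equation}
\label{EqTensor}
\log\big(1+\|g\|_{(\lambda/2)}\big)\leq d_\lambda(g)\leq\|g\|_{(\lambda)}\big(1+\|g\|_{(\lambda)}\big).
\end{equation}

\subsection{Rough paths with a general modulus, and the bracket criterion}

An increasing function $\sigma:(0,1]\to(0,1]$ is an \textbf{admissible modulus} if $\sigma(0+)=0$, $\sigma(h)/h$ is non-increasing, and $\log\sigma(h)$ is a convex function of $\log h$. Let $1/p(h)$ be the left derivative of this convex function. Then $p(h)\geq1$, and $p(h)$ does not decrease as $h$ decreases. Moreover
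\begin{equation}
\label{EqTangent}
\sigma(k)\geq\sigma(h)\,(k/h)^{1/p(h)}\qquad(0<h,k\leq1).
\end{equation}
In particular $\sigma(h)\leq h^{1/p(h)}$. For real $\gamma\geq0$, set $M_\gamma=\sup_hh\,\sigma(h)^{-\gamma}\in[1,\infty]$. This is a non-decreasing log-convex function of $\gamma$, with $M_0=1$ and $M_1<\infty$. By \eqref{EqTangent}, $M_{p(h)}=h\,\sigma(h)^{-p(h)}$.

\begin{defn}
A \emph{\textbf{$\sigma$-rough path}} is a path $\bfX:[0,1]\to G$ whose increments $\bfX_{ts}=\bfX_s^{-1}\bfX_t$ satisfy
$$
\|\bfX\|_\sigma:=\sup_{s<t}\,d_{1/\sigma(t-s)}(\bfX_{ts})<\infty.
$$
\end{defn}

Recall Lyons' extension theorem (\cite[Theorem 2.2.1]{Lyons}, \cite[Theorem 9.5]{FV}): a H\"older weak geometric $q$-rough path has a unique $G$-valued extension with $\bfX^n_{ts}=O(h^{n/q})$ for each $n$, and this extension satisfies $\|\bfX^n_{ts}\|\leq C^nh^{n/q}/\Gamma(1+n/q)$. By \eqref{EqTensor}, for $\sigma(h)=h^{1/q}$ the $\sigma$-rough paths are exactly these extensions.

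Let the $V_i$ be $\mcC^\infty_b$, and let $V$ be bounded and Lipschitz. Set $N(h)=[p(h)]+1$, and let $\mu_{ts}$ be the time $1$ map of the equation
\begin{equation}
\label{EqScheme}
\dot y_z=hV(y_z)+\F\big(\pi_{N(h)}\rho_z(\bfX_{ts})\big)(y_z),\qquad0\leq z\leq1.
\end{equation}

\begin{defn}
A flow $\varphi$ \emph{\textbf{solves}} \eqref{EqRDE} if $\|\varphi_{ts}-\mu_{ts}\|_\infty=o(h)$, uniformly in $(s,t)$. It is \emph{\textbf{smooth}} if, for every $r$, $\|\varphi_{ts}-\Id\|_r$ tends to $0$ with $h$, uniformly in $(s,t)$.
\end{defn}

For H\"older rough paths this gives the solution of \cite{Bailleul}; see remark \ref{Remarks}(1). Given $\kappa>0$, consider the following condition on the brackets.
\begin{itemize}
\item[$({\bf B}_\kappa)$] \emph{For every $r$ there is a constant $C_r$ such that $B_{n,r}\leq C_r\kappa^nM_n$ for all $n\geq1$.}
\end{itemize}

\begin{thm}[Bracket criterion]
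\label{ThmMain}
Let $\sigma$ be an admissible modulus and let $V_1,\dots,V_\ell$ be $\mcC^\infty_b$ vector fields on a Banach space $E$.
\begin{enumerate}
\item If the equation $d\varphi=\F\,\bfX(dt)$ has a smooth solution flow for every $\sigma$-rough path, then $({\bf B}_1)$ holds.
\item Assume either that $({\bf B}_1)$ holds and $\sigma(h)=O\big(|\log h|^{-\varepsilon}\big)$ for some $\varepsilon>0$, or that $({\bf B}_\kappa)$ holds for some $\kappa<1$. Let $V$ be bounded and Lipschitz. Then \eqref{EqRDE} has a unique solution flow for every $\sigma$-rough path. It consists of uniformly bi-Lipschitz homeomorphisms, it is smooth if $V\in\mcC^\infty_b$, and
\begin{equation}
\label{EqRate}
\|\varphi_{ts}-\mu_\pi\|_\infty\leq C(t-s)\,\sigma(|\pi|)
\end{equation}
for every partition $\pi$ of $[s,t]$. If a sequence of drivers is bounded for $\|\cdot\|_\sigma$ and its increments converge pointwise in each degree to those of $\bfX$, its solution flows converge to $\varphi$ uniformly in $(s,t,x)$.
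\end{enumerate}
\end{thm}

Replacing $\bfX$ by $\delta_R\bfX$ amounts to replacing $\F$ by $R\,\F$, and so $B_{n,r}$ by $R^nB_{n,r}$. This gives a Cauchy--Hadamard formula, valid for every admissible modulus.

\begin{cor}[Critical size]
\label{CorRadius}
Set $\beta=\sup_r\limsup_n\,(B_{n,r}/M_n)^{1/n}$, and let $R>0$. If $R\beta<1$, the equation $d\varphi=\F\,(\delta_R\bfX)(dt)$ has a unique solution flow for every $\sigma$-rough path $\bfX$, and it is smooth. If $R\beta>1$, there is a $\sigma$-rough path for which it has no smooth solution flow.
\end{cor}

\subsection{Comparing the flows of two controls}
\label{SectionCompare}

For a control $c$ with values in $\g_{\leq N}$, let $\Phi^c$ be the time $1$ map of $\dot y_u=\F(c_u)(y_u)$. The point of the next statement is that its constant does not depend on $N$.

\begin{prop}
\label{PropCompare}
Let $r,N\geq1$ and $\lambda,K,\theta>0$. Suppose that
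$$
B_{n,r+1}\lambda^{-n}\leq K\quad(n\leq N),\qquad B_{i,r+1}B_{k,r+1}\lambda^{-i-k}\leq\theta\quad(i,k\leq N<i+k).
$$
Let $c,\bar c$ be controls with values in $\g_{\leq N}$ and lengths $L_\lambda$ at most $K$, whose endpoints agree up to degree $N$. Then $\|\Phi^c-\Phi^{\bar c}\|_r\leq C(r,K)\,\theta$.
\end{prop}

\begin{Dem}
Let $g$ be the endpoint of $c$. It suffices to compare $\Phi^c$ with $\Phi^{\pi_N\rho(g)}$, which depends only on $\pi_Ng$. For $\bfa,\bfb\in\g_{\leq N}$, set
$$
\mathcal R(\bfa,\bfb)=[\F(\bfa),\F(\bfb)]-\F\big(\pi_N[\bfa,\bfb]\big)=\sum_{i+k>N}\big[\F(\bfa^i),\F(\bfb^k)\big].
$$
The assumptions give $\|\F(\bfa)\|_{r+1}\leq K|\bfa|_\lambda$ and $\|\mathcal R(\bfa,\bfb)\|_r\leq C\theta|\bfa|_\lambda|\bfb|_\lambda$.

Fix $z\in[0,1]$, and let $\Phi_{vu}$ be the flow of $\F(\delta_zc)$ from time $u$ to time $v$. These maps and their inverses are at bounded distance from $\Id$ in $\|\cdot\|_{r+1}$, so the operators $(\Phi_{vu})_*$ are uniformly bounded on $\mcC^r_b$. For $u\leq v$, set
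$$
\widetilde w_{vu}=\delta_z(g_u^{-1}g_v)^{-1}\,(\partial_z\delta_zc_u)\,\delta_z(g_u^{-1}g_v),\qquad w_{vu}=\pi_N\widetilde w_{vu}.
$$
Then $\partial_vw_{vu}=\pi_N[w_{vu},\delta_zc_v]$. For a fixed vector field $W$ one has $\partial_v(\Phi_{1v})_*W=(\Phi_{1v})_*[\F(\delta_zc_v),W]$. Hence
$$
\partial_v\big\{(\Phi_{1v})_*\F(w_{vu})\big\}=(\Phi_{1v})_*\mathcal R(\delta_zc_v,w_{vu}).
$$
By variation of constants, the map $\Psi_z=\Phi^{\delta_zc}$ satisfies
$$
\partial_z\Psi_z=\Big(\int_0^1(\Phi_{1u})_*\F(w_{uu})\,du\Big)\circ\Psi_z,\qquad\Psi_0=\Id.
$$
Integrate the previous identity over $v\in[u,1]$ and use \eqref{EqDuhamel}. We get
\begin{equation}
\label{EqHomotopy}
\begin{gathered}
\partial_z\Psi_z=\big(\F(\pi_N\rho_z(g))-Z_z\big)\circ\Psi_z,\\
Z_z=\int_0^1\!\!\int_u^1(\Phi_{1v})_*\mathcal R(\delta_zc_v,w_{vu})\,dv\,du.
\end{gathered}
\end{equation}
By \eqref{EqAd}, $|w_{vu}|_\lambda\leq e^K|\partial_z\delta_zc_u|_\lambda$, so $\int_0^1\|Z_z\|_r\,dz\leq C\theta$. By \eqref{EqRadial}, $\int_0^1\|\F(\pi_N\rho_z(g))\|_{r+1}\,dz\leq C$. Gronwall's lemma and \eqref{EqComp} conclude.
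\end{Dem}

\subsection{Proof of the criterion}

From now on we take
$$
\theta(h)=\frac{h\,\sigma(h)}{p(h)}.
$$
This function is non-decreasing. By \eqref{EqTangent}, $\sigma(h)/p(h)\leq2\big(\sigma(2h)-\sigma(h)\big)$ for $h\leq\frac12$. The series that defines $\Theta$ is thus bounded by a telescopic one, and $\Theta(h)\leq C\sigma(h)$.

\begin{lem}
\label{LemBrackets}
Under the assumptions of theorem \ref{ThmMain}(2), for every $r$ there is $C$ such that, for all $0<h'\leq h\leq1$,
\begin{enumerate}
\item[(a)] $B_{n,r}\,\sigma(h)^n\leq C\sigma(h)$ for $n\leq N(h)$;
\item[(b)] $B_{i,r}B_{k,r}\,\sigma(h)^{i+k}\leq C\theta(h)$ for $i,k\leq N(h)<i+k$;
\item[(c)] $B_{n,r}\,\sigma(h')^n\leq C\theta(h)$ for $N(h)<n\leq N(h')$.
\end{enumerate}
\end{lem}

\begin{Dem}
Set $\kappa=1$ under the first assumption. The condition on the brackets improves itself: for all $m$ and $r$,
\begin{equation}
\label{EqShift}
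B_{n,r}\leq C_{m,r}\,\kappa^nM_{(n-m)_+}.
\end{equation}
If some $M_n$ is infinite, this concerns finitely many $n$ and is clear. Otherwise we use induction on $m$, and the bound $B_{n,r}\leq C\max_{i+k=n}B_{i,r+1}B_{k,r+1}$ for $n\geq2$. For $m=0$, log-convexity gives $M_iM_k\leq M_1M_{n-1}$. For $m\geq1$, it gives $M_{(i-m)_+}M_{(k-m)_+}\leq M_{(n-m-1)_+}$, because $(i-m)_++(k-m)_+\leq(n-m-1)_+$.

Write $p,N,\sigma$ for their values at $h$. Set $\xi=h^{1/p}$ and $b=M_p^{-1/p}$, so that $\xi,b\leq1$ and $\sigma=b\xi$. By log-convexity, $M_\gamma\leq b^{-\gamma}$ for $\gamma\leq p$. Hence, for $m\geq2$ and $n\leq N+1$,
$$
A_n(h):=\kappa^nM_{(n-m)_+}\sigma^n\leq P_n,\qquad\textrm{where}\quad P_n:=(\kappa\xi)^n\,b^{\min(n,m)}.
$$
Since $P_n\leq\sigma$, this proves (a). For $n\geq N+1>p+1$ we have
$$
P_n\leq h\sigma\,\kappa^p\,b^{\min(N,m-1)}\leq C\theta(h),
$$
provided $m$ is well chosen. Indeed, if $\kappa<1$ then $\kappa^p\leq C/p$. If $\kappa=1$, taking $e^{-p}$ in the supremum that defines $M_p$ gives $b\leq e\,\sigma(e^{-p})\leq Cp^{-\varepsilon}$, and we choose $m\geq1+1/\varepsilon$. Then either $N\geq m-1$ and $b^{m-1}\leq C/p$, or $p<m$. Point (b) follows, since $P_iP_k\leq P_{i+k}$.

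Finally, $n\mapsto A_n(h')$ is log-convex. In the range of (c) it is therefore at most the larger of $A_{N(h)+1}(h')\leq A_{N(h)+1}(h)\leq C\theta(h)$ and $A_{N(h')+1}(h')\leq C\theta(h')\leq C\theta(h)$.
\end{Dem}

\begin{Dem}[Proof of theorem \ref{ThmMain}(2)]
\textbf{a) No drift.} Let $\mu^0$ be the family \eqref{EqScheme} with $V=0$, and fix $r\geq1$. By \eqref{EqRadial}, the control $\rho(\bfX_{ts})$ has bounded length $L_{1/\sigma(h)}$. So lemma \ref{LemBrackets}(a) gives $\|\mu^0_{ts}-\Id\|_r\leq C\sigma(h)$.

Let $s<u<t$. In the definitions of $\mu^0_{us}$ and $\mu^0_{tu}$, truncate the controls at the lower degree $N(h)$. By lemma \ref{LemBrackets}(c), used with $r$, and Gronwall's lemma, this changes each of the two maps by at most $C\theta(h)$ in $\|\cdot\|_r$. The concatenation of the truncated controls has bounded length $L_{1/\sigma(h)}$, and its endpoint agrees with $\bfX_{us}\bfX_{tu}=\bfX_{ts}$ up to degree $N(h)$. Proposition \ref{PropCompare}, with $\lambda=1/\sigma(h)$, and lemma \ref{LemBrackets}(a,b) give
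$$
\|\Delta\mu^0_{tus}\|_r\leq C\theta(h).
$$
As $r$ is arbitrary, proposition \ref{PropControls}(1) and theorem \ref{ThmSewing} provide a flow $\psi$ with $\|\psi_{ts}-\mu^0_{ts}\|_\infty\leq Ch\sigma(h)$. The maps $(\mu^0)^n_{ts}-\Id$ converge uniformly and are bounded in every $\mcC^r_b$. By interpolation they converge in every $\mcC^r_b$, and $\|\psi_{ts}-\Id\|_r\leq C_r\sigma(h)$. So $\psi_{ts}$ is a diffeomorphism for $h$ small, hence for all $h$, and its inverse satisfies the same bounds.

\smallskip

\textbf{b) Adding the drift.} We use the Doss--Sussmann transformation, as in \cite{RS}. Set $\psi_t=\psi_{t0}$ and $\widetilde V_t=(\psi_t^{-1})_*V$. These fields are uniformly bounded and Lipschitz, and $\|\widetilde V_t-\widetilde V_s\|_\infty\leq C\sigma(h)$. Their flow $\chi$ thus satisfies $\chi_{ts}=\Id+h\widetilde V_t+O\big(h\sigma(h)\big)$. Define
$$
\varphi_{ts}=\psi_t\circ\chi_{ts}\circ\psi_s^{-1}.
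$$
This is a flow of uniformly bi-Lipschitz homeomorphisms, and it is smooth if $V\in\mcC^\infty_b$. In the supremum norm,
$$
\varphi_{ts}=\psi_{ts}+hV\circ\psi_{ts}+O\big(h\sigma(h)\big)=\mu^0_{ts}+hV+O\big(h\sigma(h)\big).
$$
On the other hand, the solutions of \eqref{EqScheme} with and without drift stay within $Ch$ of each other, and within $C\sigma(h)$ of their starting point. Integrating their difference gives $\mu_{ts}=\mu^0_{ts}+hV+O\big(h\sigma(h)\big)$. So $\varphi$ is a solution. Its uniqueness and \eqref{EqRate} follow from \eqref{EqTelescope}.

\smallskip

\textbf{c) Continuity.} The constant in \eqref{EqRate} is uniform on bounded sets of drivers. For a fixed $\pi$, the map $\mu_\pi$ depends continuously, in the uniform topology, on finitely many components of finitely many increments of $\bfX$. This gives convergence for fixed $(s,t)$. It is uniform in $(s,t)$, since the flows are uniformly Lipschitz and satisfy $\|\varphi_{ts}-\Id\|_\infty\leq C\sigma(h)$.
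\end{Dem}

\begin{Dem}[Proof of theorem \ref{ThmMain}(1)]
Suppose that $B_{n,r}/M_n$ is unbounded for some $r$. Then all the $M_n$ are finite. Since $\sigma(h)\leq h^{1/p(h)}$, this forces $p(h)\to\infty$ as $h\to0$. Choose brackets $w_i$ of increasing lengths $n_i$ such that the fields $W_i=\F(w_i)/M_{n_i}$ satisfy $\|W_i\|_r\geq4^i$. Let $\bfX$ be the development of the control equal to $w_i/M_{n_i}$ on $J_i=[1-2^{1-i},1-2^{-i})$, for $i\geq1$. By the definition of $M_n$, this control has norm $|\cdot|_{1/\sigma(h)}$ at most $1/h$, for every $h$. Hence $\|\bfX\|_\sigma\leq1$.

Let $\varphi$ be a smooth solution flow. For $s,t\in J_i$ and $h$ so small that $N(h)\geq n_i$, the map $\mu_{ts}$ is the time $h$ map $e^{hW_i}$ of $W_i$. By \eqref{EqTelescope}, $\varphi_{ts}=e^{hW_i}$ for all $s\leq t$ in $J_i$. Set $\tau=2^{-i-1}$. As $De^{uW_i}\,W_i=W_i\circ e^{uW_i}$, we have
$$
\Big(\frac1\tau\int_0^\tau De^{uW_i}\,du\Big)W_i=\frac{e^{\tau W_i}-\Id}{\tau}.
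$$
Since $\varphi$ is smooth, the operator on the left tends to the identity in $\|\cdot\|_r$ as $i\to\infty$, and the right hand side is $o(2^i)$ in that norm. So $\|W_i\|_r=o(2^i)$, a contradiction.
\end{Dem}

\begin{rems}
\label{Remarks}
\hfill
\begin{enumerate}
\item \textbf{Agreement with the classical solution.} Let $\bfX$ be a H\"older weak geometric $q$-rough path, with $\F$ as in theorem \ref{ThmMain}(2). Suppose that $\sigma(h)=h^{1/q}$, or that $p(h)\to\infty$. The degrees above $[q]$ contribute $O(h^a)$ to \eqref{EqScheme}, for some $a>1$. In the first case there is only one such degree. In the second, lemma \ref{LemBrackets}(a) bounds their contribution by $C\big(h^{1/q}/\sigma(h)\big)^{[q]+1}$, and $\sigma(h)=h^{o(1)}$. Proposition \ref{PropCompare}, with $N=[q]$ and $\lambda=h^{-1/q}$, then allows us to replace the radial control by the constant control $\pi_{[q]}\log\bfX_{ts}$, at the same cost. The drift is handled as in step b). This is the scheme of \cite{Bailleul}, so the two solution flows coincide.
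\item \textbf{Finite dimensional Lie algebras.} One always has $M_n^{1/n}\to\infty$. If the $V_i$ generate a finite dimensional Lie algebra, then $B_{n,r}\leq C_rA^n$ for some $A$, so $\beta=0$ for every admissible modulus.
\item \textbf{$\mcC^1$ flows.} The proof of point (1) uses only $r+1$ derivatives of the flow. In particular, solution flows that tend to $\Id$ in $\|\cdot\|_1$ already force $B_{n,0}=O(M_n)$.
\end{enumerate}
\end{rems}

\section{H\"older rough paths and vector fields of finite smoothness}
\label{SectionFinite}

For $\sigma(h)=h^{1/p}$ one has $M_n=\infty$ when $n>p$, so only finitely many brackets matter. We show that very few of their derivatives are needed.

\begin{thm}
\label{ThmFinite}
Let $p\geq2$, $N=[p]$ and $p-N<\eta<1$. Suppose that the iterated brackets of the $V_i$ of length less than $N$ are $\mcC^2_b$, and that those of length $N$ are $\mcC^1_b$ with an $\eta$-H\"older derivative. Let $V$ be bounded and Lipschitz, and let $\bfX$ be a H\"older weak geometric $p$-rough path. Set $\Lambda_{ts}=\pi_N\log\bfX_{ts}$, and let $\mu_{ts}$ be the time $1$ map of
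$$
\dot y=hV(y)+\F(\Lambda_{ts})(y).
$$
Then there is a unique flow $\varphi$ with $\|\varphi_{ts}-\mu_{ts}\|_\infty=o(h)$. This distance is $O\big(h^{(N+\eta)/p}\big)$. The flow consists of uniformly bi-Lipschitz homeomorphisms, and it depends continuously on $\bfX$.
\end{thm}

The map $\F$ is well defined on $\g_{\leq N}$, since the Jacobi identity holds for $\mcC^2$ fields. If the $V_i$ are $\gamma$-Lipschitz with $p<\gamma<N+1$, the assumptions hold with $\eta=\gamma-N$. So the statement contains the theorem of \cite{Bailleul} recalled in the introduction.

\begin{Dem}
Set $\sigma=h^{1/p}$, $\lambda=1/\sigma$ and $a=(N+\eta)/p>1$. Unless otherwise stated, $O(\cdot)$ refers to $\|\cdot\|_1$. For a control $c$ with values in $\g_{\leq N}$ and bounded length $L_\lambda$, set $c'=\pi_{N-1}c$ and
$$
\Xi^c=\Phi^{c'}+\F\Big(\int_0^1c^N_u\,du\Big).
$$
We have $\|\Phi^{c'}-\Id\|_2\leq C\sigma$. If $\bfa\in\g_N$, $\|A-\Id\|_1\leq C\sigma$ and $\|\Phi^{\pm1}-\Id\|_2\leq C\sigma$, then
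\begin{equation}
\label{EqTop}
\|\F(\bfa)\circ A-\F(\bfa)\|_1+\|\Phi_*\F(\bfa)-\F(\bfa)\|_1\leq C\sigma^\eta|\bfa|.
\end{equation}
Together with \eqref{EqComp}, this shows that $\Xi^{\bar c}\circ\Xi^c$ is, up to $O(h^a)$, the map $\Xi$ of the concatenation of $c$ and $\bar c$.

We claim that $\Xi^c=\Xi^{\pi_N\rho(g)}+O(h^a)$, where $g$ is the endpoint of $c$. Let $g'$ be the endpoint of $c'$. The proof of proposition \ref{PropCompare} applies to $c'$, with $r=1$ and with $N-1$ in place of $N$. There
$$
\mathcal R(\bfa,\bfb)=\F\big([\bfa,\bfb]^N\big)+O\big(\sigma^{N+1}|\bfa|_\lambda|\bfb|_\lambda\big).
$$
Also $\widetilde w_{uu}^N=0$ and $\partial_v\widetilde w_{vu}^N=[w_{vu},\delta_zc'_v]^N$. So \eqref{EqDuhamel} and \eqref{EqTop} give
$$
\int_0^1\big\|Z_z+\F\big(\rho_z(g')^N\big)\big\|_1\,dz\leq Ch^a.
$$
In particular, at each time $z$, the map $\Psi_z$ is within $O(\sigma^N)$ of the flow of $\F(\pi_{N-1}\rho(g'))$. Subtract the integral equation of that flow from the integral form of \eqref{EqHomotopy}, and use \eqref{EqComp} and \eqref{EqTop}. This yields
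$$
\Phi^{c'}=\Phi^{\pi_{N-1}\rho(g')}+\F\Big(\int_0^1\rho_z(g')^N\,dz\Big)+O(h^a).
$$
The claim follows, because $\pi_N\rho_z(g)=\pi_N\rho_z(g')+Nz^{N-1}\int_0^1c^N_u\,du$.

Let $\Xi_{ts}$ be the map $\Xi$ of the constant control $\Lambda_{ts}$. By the above and Chen's relation, $\|\Delta\Xi_{tus}\|_1\leq Ch^a$. Moreover $\|\Xi_{ts}-\Id\|_1\leq C\sigma$, and
$$
|D\Xi_{ts}(x)-D\Xi_{ts}(y)|\leq C\big(\sigma|x-y|+\sigma^N|x-y|^\eta\big)\leq C\big(\sigma|x-y|+h^a\big).
$$
So proposition \ref{PropControls}(2) applies to $\nu_{ts}=\Xi_{ts}+hV$, with $\alpha=1/p$. As $h\sigma\leq h^a$, we have $\|\Delta\nu_{tus}\|_\infty\leq Ch^a$. Theorem \ref{ThmSewing} then provides a flow $\varphi$ within $Ch^a$ of $\nu$. It satisfies $\Lip(\varphi_{ts}-\Id)\leq\frac12$ for $h$ small, so its maps are uniformly bi-Lipschitz homeomorphisms.

Finally $\|\mu_{ts}-\nu_{ts}\|_\infty\leq C\sigma^{N+1}\leq Ch^a$, by the argument of step b) above, with $hV+\F(\Lambda^N_{ts})$ in the role of $hV$. Uniqueness and continuity follow from \eqref{EqTelescope}, as in steps b) and c).
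\end{Dem}

\section{Lifting and approximating paths}
\label{SectionLifts}

The first level of a $\sigma$-rough path has modulus of continuity $O(\sigma)$. We prove a converse, which is an analogue in infinite order of the extension theorem of Lyons and Victoir \cite{LV}.

\begin{thm}[Existence of lifts]
\label{ThmLift}
Let $\sigma$ be admissible, and let $x:[0,1]\to\RR^\ell$ satisfy $|x_t-x_s|\leq A\sigma(t-s)$. There is a $\sigma$-rough path with $\bfX^1_{ts}=x_t-x_s$ in each of the following cases.
\begin{enumerate}
\item $\log\sigma(h)=o\big(\sqrt{|\log h|}\big)$ as $h\to0$.
\item $\sigma(h)\geq h^{C/\log|\log h|}$ near $0$, and $A$ is below a positive constant depending on $\sigma$.
\end{enumerate}
\end{thm}

Every continuous path falls under case (1) for some $\sigma$. Indeed, take $\sigma(k_j)=e^{-j}$ along a sequence $k_j$ that decreases fast enough from $k_0=1$, and interpolate linearly in logarithmic coordinates.

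\begin{Dem}
Define $h_j$ by $\sigma(h_j)=\sigma_j:=2^{-j}\sigma(1)$, and set $q_j=\log_2(h_j/h_{j+1})$ and $N_j=[q_j]$. By convexity, $q_j$ is non-decreasing and
\begin{equation}
\label{EqConvex}
h_k/h_i\leq2^{(i-k)q_i}\quad\textrm{for all }i,k.
\end{equation}
Also $q_j\geq p(h_j)\geq\log h_j/\log\sigma_j$. Hence $q_j/j\to\infty$ in case (1), and $\liminf q_j/\log j>0$ in case (2). Fix an integer $m\geq2$, and set $\lambda_j=1/\sigma_{j+m}$ and $K=3A2^m$.

Extend $x$ by a constant after time $1$. Let $x^j_t$ be its mean over $[t,t+h_j]$, and set $\xi_j=x^j-x^{j-1}$. Then $|\xi_j|_{\lambda_j}\leq K$ and $h_j|\dot\xi_j|_{\lambda_j}\leq K$. Define $\g$-valued functions of time by $\omega_0=\widetilde\omega_0=\dot x^0$ and
$$
\widetilde\omega_j=e^{-\xi_j}\omega_{j-1}e^{\xi_j}+e^{-\xi_j}\partial_te^{\xi_j},\qquad\omega_j=\pi_{N_j}\widetilde\omega_j,\qquad\zeta_j=\widetilde\omega_j-\omega_j.
$$
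Set $\Gamma_{ji}=e^{\xi_{j+1}}\cdots e^{\xi_i}$ for $j\leq i\leq\infty$; then $d_{\lambda_j}(\Gamma_{ji})\leq K$. Let $Z$ be the development of $\omega_0-\sum_{i\geq1}\Gamma_{0i}\zeta_i\Gamma_{0i}^{-1}$, a sum which is finite in each degree, and set
$$
\bfX=Z\,\Gamma_{0\infty}.
$$
The $\zeta_i$ vanish in degree $1$, so $\bfX^1_{ts}=x_t-x_s$. By induction on $j$, the path $Y=Z\Gamma_{0j}$ satisfies $Y^{-1}\dot Y=\omega_j-\sum_{i>j}\Gamma_{ji}\zeta_i\Gamma_{ji}^{-1}$. Moreover $\bfX=Y\Gamma_{j\infty}$.

Let $w_i=h_i\sup_t|\widetilde\omega_i|_{\lambda_i}$, and suppose that $h_{j+m}<h\leq h_{j+m-1}$, so that $1/\sigma(h)\leq\lambda_j$. For $i>j$, the series $\zeta_i$ only has degrees larger than $q_i$, so $|\zeta_i|_{\lambda_j}\leq2^{-(i-j)q_i}w_i/h_i$. With \eqref{EqAd} and \eqref{EqConvex} we get
$$
d_{1/\sigma(h)}(\bfX_{ts})\leq2K+e^K\sum_{i\geq j}2^{-(m-1)q_i}w_i.
$$
Intervals longer than $h_{m-1}$ are dealt with by subadditivity. It remains to make this series converge.

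Set $v_j=h_j\sup_t|\omega_j|_{\lambda_j}\leq w_j$. Passing from the norm $h_{j-1}|\cdot|_{\lambda_{j-1}}$ to the norm $h_j|\cdot|_{\lambda_j}$ multiplies degree $n$ by $2^{n-q_{j-1}}$. This factor is at most $1$ for $n\leq N_{j-1}$. Hence $w_j\leq e^K(v_{j-1}+K)$, and $w_j\leq C(j+1)e^{Kj}$. In case (1) this suffices, with $m=2$.

In case (2), suppose that $e^K\leq2$. If $N_j=N_{j-1}$, the top degree of $\omega_{j-1}$ is unchanged by conjugation followed by truncation, while the lower degrees gain a factor $\frac12$. So $v_j\leq v_{j-1}+2K$ for such $j$, and $v_j\leq2v_{j-1}+2K$ for the others. Thus $w_j\leq C(j+1)2^{N_j}$. The series converges if $m$ is large, and we then take $A$ so small that $e^K\leq2$.
\end{Dem}

If $p(h)$ is bounded, $\sigma$-rough paths are H\"older rough paths. Otherwise we have the following density result. With remark \ref{Remarks}(1), it shows that the solution map of theorem \ref{ThmMain} is the only extension of the classical one with the continuity property stated there.

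\begin{prop}[Approximation]
Suppose $p(h)\to\infty$. Every $\sigma$-rough path is the pointwise limit, in each degree, of a sequence of H\"older weak geometric rough paths that is bounded for $\|\cdot\|_\sigma$.
\end{prop}

\begin{Dem}
Assume $\bfX_0=1$, extend $\bfX$ by a constant after time $1$, and set $K=\|\bfX\|_\sigma+1$. Given $N$, let $\tau$ be a point where $h\sigma(h)^{-N}$ is maximal; then $\tau\to0$ as $N\to\infty$. Joining the values of $\bfX$ on $\tau\ZZ$ at constant speed, we find a control $c$, with $|c_u|_{1/\sigma(\tau)}\leq K/\tau$, whose development $Y$ equals $\bfX$ on that grid. Let $\bfY$ be the development of $\pi_Nc$. It is a H\"older weak geometric $N$-rough path, and it agrees with $\bfX$ on the grid up to degree $N$. By equicontinuity, it is enough to bound $\|\bfY\|_\sigma$ independently of $N$.

Let $\lambda=1/\sigma(h)$, and note that $(h/\tau)\big(\sigma(\tau)/\sigma(h)\big)^N\leq1$. If $h\leq\tau$, this gives $h|\pi_Nc_u|_\lambda\leq K$, so $d_\lambda(\bfY_{ts})\leq K$. If $h>\tau$, it gives $h|c_u-\pi_Nc_u|_\lambda\leq K$. In that case $d_\lambda(Y_{us})\leq3K$ for $u\in[s,t]$, and $u\mapsto\bfY_{us}Y_{us}^{-1}$ is the development of $Y_{us}(\pi_Nc_u-c_u)Y_{us}^{-1}$. So $d_\lambda(\bfY_{ts})\leq Ke^{3K}+3K$.
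\end{Dem}

\section{An illustration: shear flows in the plane}
\label{SectionShear}

Take $E=\RR^2$, $V_1=\partial_x$ and $V_2=f(x)\partial_y$, with $f\in\mcC^\infty_b$. Every bracket of length $n\geq2$ is $0$ or $\pm f^{(n-1)}(x)\partial_y$, and those that contain $V_2$ twice vanish. So $({\bf B}_1)$ says that $\|f^{(n-1)}\|_r\leq C_rM_n$ for all $r$.

\begin{prop}
Let $K\geq1$ and $\sigma(h)=K/(K+|\log h|)$. The above system has a smooth solution flow for every $\sigma$-rough path if and only if $f$ extends holomorphically to the strip $\{|\mathrm{Im}\,z|<K\}$, with each of its derivatives bounded there.
\end{prop}

\begin{Dem}
For $n\geq K$ we have $M_n=e^K(n/eK)^n$, which is of order $n!\,K^{-n}/\sqrt n$. As $r$ is arbitrary, $({\bf B}_1)$ is equivalent to the bounds $\|f^{(n+r)}\|_\infty\leq C_r\,n!\,K^{-n}$ for all $n$ and $r$. They follow from the extension property by Cauchy's inequalities. Conversely, used with $r+2$ in place of $r$, they make the Taylor series of $f^{(r)}$ converge boundedly on every disc of radius $K$ with a real centre. Theorem \ref{ThmMain} concludes.
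\end{Dem}

The same system shows that the logarithmic bound on $\sigma$ in theorem \ref{ThmMain}(2) cannot simply be dropped.

\begin{prop}
There are an admissible modulus $\sigma$, a function $f$ for which $({\bf B}_1)$ holds, and a $\sigma$-rough path for which the equation $d\varphi=\F\,\bfX(dt)$ has no solution flow.
\end{prop}

\begin{Dem}
For $j\geq1$, set $n_j=4^j$ and $\lambda_j=\log(j+2)$. Define $\sigma$ and the $h_j$ by $h_1=1$, $\sigma(h_j)=1/\lambda_j$, and $p(h)=2n_j$ on $(h_{j+1},h_j]$. Then $M_{n_j}=h_j\lambda_j^{n_j}$. For fixed $n$ and $h$, the numbers
$$
\alpha_j=\frac{h_j\lambda_j^n}{M_n},\qquad\beta_j=\frac{h}{M_{n_j}\sigma(h)^{n_j}}
$$
are at most $1$, and
$$
\frac{\alpha_{j+1}}{\alpha_j}=\Big(\frac{\lambda_{j+1}}{\lambda_j}\Big)^{n-2n_j},\qquad\frac{\beta_{j+1}}{\beta_j}=\big(\sigma(h)^3\lambda_j\lambda_{j+1}^2\big)^{-n_j}.
$$
We have $(\lambda_{j+1}/\lambda_j)^{n_j}\to\infty$. Apart from a bounded number of indices, each of these ratios is therefore first at least $2$ and then at most $\frac12$. So $\sum_j\alpha_j$ and $\sum_j\beta_j$ are bounded, uniformly in $n$ and $h$. Set
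$$
f(x)=-\sum_j\frac{h_j\lambda_j}{j}\sin(\lambda_jx),\qquad\bfX_t=\exp\Big(t\sum_j\frac{(\mathrm{ad}\,e_1)^{n_j-1}e_2}{M_{n_j}}\Big).
$$
As $\lambda_j^r/j$ is bounded for each $r$, the first bound gives $({\bf B}_1)$. The second shows that $\bfX$ is a $\sigma$-rough path.

The maps $\mu_{ts}$ preserve the first coordinate, so a solution flow would preserve it too. Moreover $\mu_{ts}(0,y)=\big(0,y+hS(h)\big)$, where
$$
S(h)=\sum_{n_j\leq N(h)}\frac{f^{(n_j-1)}(0)}{M_{n_j}}\geq\sum_{n_j\leq N(h)}\frac1j.
$$
Summing along the uniform partition of mesh $1/k$ shows that the second coordinate of $\varphi_{10}(0,0)$ is $S(1/k)+o(1)$. This is impossible, since $S(1/k)\to\infty$.
\end{Dem}

\end{document}
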